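\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\newcommand{\ddbar}{i\partial\overline\partial}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Comparison theorems for the Bergman kernel]{Sharp comparison theorems for the Bergman kernel and extension along subgeodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Testorf and Wang proved a sharp lower bound for the Bergman kernel of a compact Riemann surface with curvature at most $1$ and no closed geodesic shorter than $2\pi$. We prove the sharp bound in every dimension and show that equality at one point characterizes projective space. On Riemann surfaces we weaken the hypothesis on closed geodesics, find the best constant in each degree, and prove an upper bound that is optimal up to an exponentially small term. We also confirm the conjecture of the same authors that their Ohsawa--Takegoshi theorem holds for all subgeodesic rays on pseudoconvex domains.
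\end{abstract}

\maketitle

\section{Introduction}

A comparison theorem says that, among all spaces obeying a given bound, the most symmetric one is extremal. The simplest example for the Bergman kernel concerns a plane domain $\Omega$ of finite area. Testing with a constant function gives
$$
\sup_{f\in\mathcal O(\Omega)}\frac{|f(x)|^2}{\int_\Omega|f|^2}\geq\frac1{|\Omega|},\qquad x\in\Omega,
$$
with equality at the center of a disk. On a compact manifold there is no obvious test section, and curvature takes the place of area. In this paper we identify the extremal spaces for the Bergman kernel of a positive line bundle. The lower bounds come from the subgeodesic ray method of He, Testorf and Wang \cite{HTW}, and the upper bound from Jensen's inequality.

\subsection{The lower bound in every dimension}

Let $(L,e^{-\phi})$ be a positive line bundle over a compact connected complex manifold $X$ of dimension $n$. Put $\omega:=\ddbar\phi$ and $c_1:=\omega/(2\pi)$, and define the \emph{Bergman density} $B_m$ by
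$$
B_m\,\frac{c_1^n}{n!}=K_{m\phi}:=\sup_{F\in H^0(X,K_X+mL)}\frac{i^{n^2}F\wedge\bar F\,e^{-m\phi}}{\int_Xi^{n^2}F\wedge\bar F\,e^{-m\phi}}.
$$
Let $L_0$ be the length of the shortest non-constant closed geodesic. When $n=1$, $S$ denotes the Gauss curvature. The following result was conjectured in \cite{Wang} for $m=1$. It is proved in \cite[Theorem A]{HTW} for $m=1$ and in \cite[Theorem A]{Tes} for all $m$.

\begin{theorem}[He--Testorf--Wang, Testorf]\label{th:old}
If $n=1$, $S\leq1$ and $L_0\geq2\pi$, then $B_m\geq m-\frac12$.
\end{theorem}

The model in dimension $n$ is $\mathbb P^n$ with $L=\mathcal O(2)$ and $\omega_{\rm FS}:=2\ddbar\log(1+|\xi|^2)$. Its maximal sectional curvature is $1$, and $L_0=2\pi$.

\medskip\noindent
\textbf{Theorem A.} \emph{Assume that the sectional curvature of $\omega$ is at most $1$ and that $L_0\geq2\pi$. Then for every integer $m>n/2$,
\begin{equation}\label{eq:A}
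B_m\geq\Big(m-\frac12\Big)\Big(m-\frac22\Big)\cdots\Big(m-\frac n2\Big).
\end{equation}
Equality holds at some point for some such $m$ if and only if $(X,\omega)$ is holomorphically isometric to $(\mathbb P^n,\omega_{\rm FS})$.}

\medskip\noindent
\textbf{Remark.} \emph{The range of $m$ is optimal, since $B_m=0$ on $\mathbb P^n$ for $m\leq n/2$. For $n\geq2$, Testorf \cite[Theorem B(n)]{Tes} obtained \eqref{eq:A} when the sectional curvature is at most $1/4$, a condition that also appears in \cite{Wang} and that excludes the model. We use the same ray as \cite{HTW,Tes}, but compare its Levi form with a real sphere instead of $\mathbb P^n$.}

\subsection{Optimal constants on Riemann surfaces}

By Theorem A, equality in Theorem \ref{th:old} forces $\deg L=2$. To describe the other degrees, put for $d\geq2$, $0<\ell\leq2\pi$ and $0\leq\alpha\leq d$
\begin{equation}\label{eq:P}
P_{d,\ell}(\alpha):=\max\Big\{\alpha(2-\alpha),\ (d-\alpha)(2-d+\alpha),\ \frac{\ell^2}{4\pi^2}\mathbf 1_{[1,d-1]}(\alpha)\Big\}.
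\end{equation}
Let $u$ solve $u''=P_{d,\ell}(u')/2$ with $u(t)\sim2e^t$ as $t\to-\infty$, and set
$$
b(m,d,\ell):=\Big(2\int_{\mathbb R}e^{t-mu(t)}\,dt\Big)^{-1}.
$$
This is the Bergman density at a pole of a dumbbell of area $2\pi d$. The dumbbell consists of two caps of the unit sphere, joined by a cylinder of circumference $\ell$ when the area leaves room for one.

\medskip\noindent
\textbf{Theorem B.} \emph{Let $n=1$, $d:=\deg L$, $S\leq1$ and $L_0\geq\ell$. Assume that $\sqrt{6\pi}\leq\ell\leq2\pi$, or that $X=\mathbb P^1$ and $\pi\leq\ell\leq2\pi$. Then $d\geq2$ and
$$
B_m\geq b(m,d,\ell)\geq m-\frac12,\qquad m\geq1.
$$
The second inequality is strict for $d\geq3$. The constant $b(m,d,\ell)$ is best possible for every $m\geq1$, $d\geq2$ and $\pi\leq\ell\leq2\pi$.}

\medskip\noindent
\textbf{Remark.} \emph{Thus Theorem \ref{th:old} only needs $L_0\geq\sqrt{6\pi}=4.34\ldots$, or $L_0\geq\pi$ in genus zero. It fails for the flat hexagonal torus of area $2\pi$, where $L_0=2.69\ldots$ and $B_1$ has a zero. Under the original hypothesis $L_0\geq2\pi$, the best constant for $m=1$ is given by
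$$
\frac1{b(1,d,2\pi)}=1+\int_0^{d-2}e^{-y^2}dy+2e^{-(d-2)^2}\int_0^\infty\frac{e^{(3-d)s}}{(1+e^s)^2}\,ds.
$$
It equals $1/2$ for $d=2$ and $0.529\ldots$ for $d=3$, and it increases to $2/(2+\sqrt\pi)$.}

\subsection{The upper bound}

For $n=1$, $|S|\leq1$ and $L_0\geq2\pi$, Testorf \cite[Theorem C]{Tes} proved that $B_m\leq m+\frac32$ and raised the problem of a sharp bound. The expansion $B_m=m-S/2+O(1/m)$ suggests the constant $1/2$.

\medskip\noindent
\textbf{Theorem C.} \emph{Let $n=1$, $|S|\leq1$ and $L_0\geq2\pi$. Then for all $m\geq1$,
\begin{equation}\label{eq:C}
B_m\leq\frac{m+\frac12}{1-\cosh(\pi/2)^{-4m-2}}<m+0.507.
\end{equation}}

\noindent
\textbf{Remark.} \emph{The middle term is the Bergman density at the center of a hyperbolic disk of radius $\pi$. On a closed hyperbolic surface with $L=K_X$, the mean of $B_m$ is $m+\frac12$ by Riemann--Roch, and there are such surfaces with $L_0\geq2\pi$. So \eqref{eq:C} can be improved by at most an exponentially small amount.}

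\subsection{Extension along arbitrary rays}

The First Main Theorem of \cite{HTW} is an Ohsawa--Takegoshi theorem for subgeodesic rays of at most linear growth on compact K\"ahler manifolds. In \cite[\S4.3]{HTW} it is extended to non-compact manifolds for quasi-linear test curves, and conjectured for all test curves on pseudoconvex domains. Our Extension Theorem proves the estimate on every weakly pseudoconvex K\"ahler manifold, with no growth condition on the ray.

Section 2 contains the Extension Theorem. Section 3 bounds the Bergman density of any compact Riemann surface by its isoperimetric profile. Theorems A, B and C are proved in Section 4, which ends with what remains open.

\medskip\noindent
\textbf{List of notations.}
\begin{itemize}
\item[(1)] $\mathbb H$: the right half plane; $\mathbb D^*$: the punctured unit disk; psh: plurisubharmonic.
\item[(2)] $\mathcal I(\psi)$: the multiplier ideal sheaf of $\psi$, with $\mathcal I(-\infty):=0$.
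\item[(3)] $J$: the complex structure; $g:=\omega(\cdot,J\cdot)$; $r$: the distance to a fixed point $x$.
\item[(4)] $\zeta$: holomorphic coordinates centered at $x$ with $\omega(x)=2i\sum d\zeta_j\wedge d\bar\zeta_j$, so that $r\sim2|\zeta|$.
\item[(5)] $|F|^2$: the function with $i^{n^2}F\wedge\bar Fe^{-m\phi}=|F|^2c_1^n/n!$; $|\Omega|$: the area of $\Omega$.
\end{itemize}
Lebesgue measure is omitted from integrals. We use Klingenberg's lemma throughout: if $X$ is compact with sectional curvature at most $1$, then its injectivity radius is at least $\min\{\pi,L_0/2\}$.

\section{Berndtsson--Lempert method for arbitrary rays}

\subsection{Optimal Ohsawa--Takegoshi theorem}

The following is the case $\psi=\log|w|^2$, $R(t)=e^{-t}$ of the main theorem of Zhou--Zhu \cite{ZZ}. For Stein manifolds it goes back to B\l ocki \cite{Blo} and Guan--Zhou \cite{GZ}.

\begin{theorem}\label{th:OT}
Let $M$ be a weakly pseudoconvex K\"ahler manifold with a line bundle $L$ and a psh weight $\Psi$ on $L$. Let $w$ be holomorphic on $M$ with $|w|<1$ and $dw\neq0$ on $Y:=\{w=0\}$. If $F\in H^0(Y,K_Y+L)$ has finite squared $L^2(e^{-\Psi})$ norm $A$, then $F\wedge dw$ extends to a section of $K_M+L$ with squared $L^2(e^{-\Psi})$ norm at most $2\pi A$.
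\end{theorem}

The factor $2$ arises because $i\,dw\wedge d\bar w$ is twice Lebesgue measure.

\subsection{Extension Theorem}

\begin{definition}
Let $\phi$ be a psh weight on $L$. A \emph{ray} from $\phi$ is a family of weights $\phi_t\geq\phi$, $t>0$, such that $\phi_{{\rm Re}\,\tau}(z)$ is psh on $X\times\mathbb H$ and $\phi_t\to\phi$ as $t\to0$. We write
$$
\psi_\alpha:=\inf_{t>0}\{\phi_t-\alpha t\},\qquad\|F\|_t^2:=\int_Xi^{n^2}F\wedge\bar F\,e^{-\phi_t}.
$$
\end{definition}

By Kiselman's minimum principle \cite{Ki}, $\psi_\alpha$ is psh or identically $-\infty$. A ray is convex in $t$, hence increasing. We put $\phi_t:=\phi$ for $t\leq0$. The extended ray is psh on $X\times\mathbb C$, being the decreasing limit of the psh weights $\phi_{\max\{t,\varepsilon\}}$.

\medskip\noindent
\textbf{Extension Theorem.} \emph{Let $X$ be a weakly pseudoconvex K\"ahler manifold, $\phi_t$ a ray, $\alpha\geq0$ and $F\in H^0(X,K_X+L)$. Then there exists $F_\alpha\in H^0(X,K_X+L)$ such that $F_\alpha-F$ is a section of $\mathcal O(K_X+L)\otimes\mathcal I(\psi_\alpha)$ and
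\begin{equation}\label{eq:ext}
\|F_\alpha\|_0^2\leq\sup_{U\Subset X}\ \inf_{t>0}\ e^{\alpha t}\int_Ui^{n^2}F\wedge\bar F\,e^{-\phi_t}\leq\inf_{t>0}e^{\alpha t}\|F\|_t^2.
\end{equation}}

\noindent
\textbf{Remark.} \emph{If $X$ is Stein, every section of $\mathcal O(K_X+L)\otimes\mathcal I(\phi)/\mathcal I(\psi_\alpha)$ lifts to such an $F$ by Cartan's Theorem B. This gives the full statement conjectured in \cite{HTW}. The compact case in \cite{HTW} rests on the finite-dimensional theorem of Berndtsson \cite{Bern}, which develops \cite{BL}. We use a Laurent expansion instead. The idea of deriving monotonicity from optimal extension is due to \cite{GZ}, and \eqref{eq:DX} is a variant of a lemma of Darvas--Xia \cite{DX}.}

\begin{proof}
Let $\mathcal N$ be the space of global sections of $\mathcal O(K_X+L)\otimes\mathcal I(\psi_\alpha)$. By coherence, it is closed under locally uniform convergence. Fix $T>0$ with $A:=e^{\alpha T}\|F\|_T^2<\infty$. It suffices to find $F'\in F+\mathcal N$ with $\|F'\|_0^2\leq A$. Indeed, we can then apply this on the sublevel sets of a psh exhaustion, and pass to a limit by Montel's theorem and Fatou's lemma.

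For $b,\delta>0$, consider the harmonic function
$$
t(s):=-b-\delta^{-1}\log|s|^2,\qquad s\in\mathbb D^*,
$$
and choose $s_0\in(0,1)$ with $t(s_0)=T$. Apply Theorem \ref{th:OT} on $X\times\mathbb D^*$ with $\Psi=\phi_{t(s)}-\alpha t(s)$ and $w=(s-s_0)/(1-s_0s)$. We obtain a holomorphic family $G(s)=\sum_{j\in\mathbb Z}G_js^j$ of sections of $K_X+L$ with $G(s_0)=F$. By Parseval's identity on circles,
\begin{equation}\label{eq:Laurent}
\sum_{j\in\mathbb Z}\int_{\mathbb D^*}\|G_j\|^2_{t(s)}\,e^{\alpha t(s)}|s|^{2j}\leq\pi(1-s_0^2)^2A.
\end{equation}

For $j\leq-1$ we have $|s|^{2j}\geq|s|^{-2}$, so $\int_{-b}^\infty\|G_j\|_t^2e^{\alpha t}dt<\infty$. Since $\phi_t$ is increasing, integration over $[t_0-b,t_0]$ gives
\begin{equation}\label{eq:DX}
\int_{-b}^\infty e^{-\phi_t+\alpha t}dt\geq be^{-\alpha b}\sup_{t_0>0}e^{-\phi_{t_0}+\alpha t_0}=be^{-\alpha b}e^{-\psi_\alpha}.
\end{equation}
Hence $G_j\in\mathcal N$ for $j\leq-1$, and $F':=\sum_{j\geq0}G_js_0^j$ lies in $F+\mathcal N$.

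On the annulus $e^{-\delta b}<|s|^2<1$ we have $\phi_{t(s)}=\phi$ and $t(s)>-b$. Thus \eqref{eq:Laurent} implies
$$
\sum_{j\geq0}\frac{\|G_j\|_0^2}{j+1}\leq\frac{e^{\alpha b}}{1-e^{-\delta b}}\,(1-s_0^2)^2A.
$$
Since $\sum_{j\geq0}(j+1)s_0^{2j}=(1-s_0^2)^{-2}$, the Cauchy--Schwarz inequality gives $\|F'\|_0^2\leq e^{\alpha b}A/(1-e^{-\delta b})$. Take $\delta=b^{-2}$, let $b\to0$ and use Montel's theorem.
\end{proof}

\subsection{Extension from a point}

From now on $X$ is compact and $(L,e^{-\phi})$ is positive. The next lemma formalizes the limit argument of \cite[\S4.2]{HTW}.

\begin{lemma}\label{le:point}
Let $\phi+w_t$ be a continuous ray from $\phi$. Assume that there are constants $C$ and $\lambda>n/m$ such that
\begin{itemize}
\item[(a)] $w_t\geq\lambda(t+\log r^2)-C$ on $X$;
\item[(b)] $w_t\leq C$ where $r^2\leq e^{-t}$;
\item[(c)] in the coordinates $\zeta$, $w_t(e^{-t/2}\xi)\to w_\infty(\xi)$ for $\xi\neq0$ as $t\to\infty$.
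\end{itemize}
Let $\|\cdot\|_t$ be the norms of the ray $m(\phi+w_t)$ on $H^0(X,K_X+mL)$. Then
$$
k(t):=\sup_F\frac{|F|^2(x)}{e^{nt}\|F\|_t^2}
$$
is non-increasing, and
\begin{equation}\label{eq:point}
B_m(x)=k(0)\geq k(t)\geq\Big(\frac\pi2\Big)^n\Big(\int_{\mathbb C^n}e^{-mw_\infty}\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0\geq0$. By (b), $\inf_{t>0}\{mw_{t_0+t}-nt\}\leq n\log r^2+O(1)$ near $x$, so its multiplier ideal lies in $\mathfrak m_x$. The Extension Theorem for the ray $m(\phi+w_{t_0+t})$, with $\alpha=n$, gives $k(t_0)\geq k(t_0+t)$.

By (a) and (b), the $\omega$-psh function $v:=\inf_{t>0}\{w_t-\lambda t\}$ equals $\lambda\log r^2+O(1)$. The weight $m\phi+(n/\lambda)v$ is therefore strictly psh with multiplier ideal $\mathfrak m_x$. By Nadel's vanishing theorem, there is a section $F$ with $F(x)\neq0$.

Finally, (a) and $w_t\geq0$ give $e^{-mw_t}\leq C'(1+e^tr^2)^{-m\lambda}$. Substituting $\zeta=e^{-t/2}\xi$ and using dominated convergence, we get
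$$
e^{nt}\|F\|_t^2\to|F|^2(x)\Big(\frac2\pi\Big)^n\int_{\mathbb C^n}e^{-mw_\infty}.\qedhere
$$
\end{proof}

\section{Symmetrization of a polarized Riemann surface}

In this section $n=1$ and $d=\deg L$, so $|X|=2\pi d$.

\subsection{Profiles}

\begin{definition}
A \emph{profile} is a continuous function $P$ on $[0,d]$, positive on $(0,d)$, with $P(\alpha)=2\alpha+O(\alpha^2)$ at $0$ and $P(\alpha)=O(d-\alpha)$ at $d$. Its \emph{potential} $u_P$ is the convex function on $\mathbb R$ with $u_P(-\infty)=0$ whose derivative is the inverse of
\begin{equation}\label{eq:tP}
t_P(\alpha):=\log\frac\alpha2+\int_0^\alpha\Big(\frac2{P(\beta)}-\frac1\beta\Big)d\beta.
\end{equation}
\end{definition}

Thus $u_P''=P(u_P')/2$ and $u_P(t)\sim2e^t$ at $-\infty$. By \eqref{eq:tP}, enlarging $P$ and $d$ increases $u_P$. The round sphere corresponds to $P=\alpha(2-\alpha)$ and $u_P=2\log(1+e^t)$.

\subsection{Symmetrization Theorem}

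\leavevmode

\medskip\noindent
\textbf{Symmetrization Theorem.} \emph{Let $P$ be a profile. Assume that every smoothly bounded open set $\Omega\ni x$ satisfies
\begin{equation}\label{eq:iso}
{\rm length}(\partial\Omega)^2\geq4\pi^2P\big(|\Omega|/2\pi\big).
\end{equation}
Then, whenever $md>1$,
$$
B_m(x)\geq\Big(2\int_{\mathbb R}e^{t-mu_P(t)}\,dt\Big)^{-1}.
$$}

\noindent
\textbf{Remark.} \emph{The proof applies Talenti's level set method \cite{Tal} to the Hele-Shaw envelopes of Ross and Witt Nystr\"om \cite{RW}. These envelopes also define the $S^1$-symmetrization in \cite[\S3]{HTW}. Isoperimetric inequalities were applied to Bergman kernels, through other functions, in \cite{BZ,Wang,Tes}.}

\begin{proof}
\emph{Step 1: the envelopes.} Let $G$ solve $\ddbar G=2\pi\delta_x-\omega/d$. For $0<\alpha<d$, put $\omega':=(1-\alpha/d)\omega$, and let $h$ be the largest $\omega'$-subharmonic function below $-\alpha G$.

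By the maximum principle near $x$, the competitors are uniformly bounded above. So the obstacle can be replaced by a smooth one. The standard theory of the obstacle problem shows that $h$ is continuous, and that $\omega'+\ddbar h=0$ where $h<-\alpha G$. The contact set is non-empty because $\int\omega'>0$.

Hence $v_\alpha:=\alpha G+h$ is $\omega$-subharmonic and continuous away from $x$, with maximum $0$. Moreover
$$
\omega+\ddbar v_\alpha=2\pi\alpha\delta_x\ \text{ on }\{v_\alpha<0\},\qquad v_\alpha=\alpha\log|\zeta|^2+\gamma_\alpha+o(1)\ \text{ at }x,
$$
for some constant $\gamma_\alpha$. Put $v_0:=0$ and $\gamma_0:=0$.

\emph{Step 2: comparison of the constants.} Write $u=u_P$ and $u^*(\alpha):=\sup_t\{\alpha t-u(t)\}$. We claim that
\begin{equation}\label{eq:Robin}
\gamma_\alpha\geq-u^*(\alpha).
\end{equation}
Let $\mu(s):=|\{v_\alpha<s\}|/2\pi$ for $s<0$. The function $v_\alpha$ is smooth on $\{v_\alpha<0\}\setminus\{x\}$. At a regular value $s$, Green's formula and the coarea formula give
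$$
\int_{v_\alpha=s}|\nabla v_\alpha|=4\pi(\alpha-\mu(s)),\qquad\int_{v_\alpha=s}\frac1{|\nabla v_\alpha|}=2\pi\mu'(s).
$$
In particular $\mu<\alpha$. By Cauchy--Schwarz, \eqref{eq:iso} and Sard's theorem, $2(\alpha-\mu)\mu'\geq P(\mu)$ almost everywhere. Put
$$
H(\beta):=\int_\beta^\alpha\frac{2(\alpha-y)}{P(y)}\,dy=u^*(\alpha)-\alpha\,t_P(\beta)+u(t_P(\beta)).
$$
Then $H\circ\mu$ is non-negative and decreasing, with derivative at most $-1$ almost everywhere. Thus $H(\mu(s))\geq-s$.

As $s\to-\infty$ we have $\mu(s)\sim2e^{(s-\gamma_\alpha)/\alpha}$, so $\alpha\,t_P(\mu(s))=s-\gamma_\alpha+o(1)$. This gives \eqref{eq:Robin}.

\emph{Step 3: the ray.} Take a finite set $A\subset[0,d)$ with $0\in A$ and $\lambda:=\max A>1/m$. Lemma \ref{le:point} applies to $w_t:=\max_{\alpha\in A}\{v_\alpha+\alpha t\}$, and by \eqref{eq:Robin}
$$
w_\infty(\xi)\geq\max_{\alpha\in A}\{\alpha\log|\xi|^2-u^*(\alpha)\}.
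$$
When $A$ increases to a dense set, the right side increases to $u(\log|\xi|^2)$. The theorem follows from \eqref{eq:point} and dominated convergence.
\end{proof}

\subsection{An isoperimetric inequality}

We use two classical results.
\begin{itemize}
\item \emph{Bol's inequality} (see \cite{Oss}): a topological disk with curvature at most $1$, area $A$ and perimeter $y$ satisfies $y^2\geq A(4\pi-A)$.
\item \emph{Gromov's inequality} \cite[5.2.B]{Gro}: a closed orientable surface of positive genus, whose non-contractible loops have length at least $\ell$, has area at least $\frac34\ell^2$.
\end{itemize}
The next lemma is close to an inequality of Morgan--Johnson \cite[\S5]{MJ}, whose lower bound $\min\{L_0^2,A(4\pi-A)\}$ is not enough for Theorem B.

\begin{lemma}\label{le:iso}
Under the assumptions of Theorem B, $d\geq2$ and \eqref{eq:iso} holds with $P=P_{d,\ell}$ for all smoothly bounded $\Omega$.
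\end{lemma}

\begin{proof}
We have $|X|\geq4\pi$, by Gauss--Bonnet in genus zero and by Gromov's inequality otherwise. So $d\geq2$.

For $0\leq y\leq2\pi$ put $a(y):=2\pi-\sqrt{4\pi^2-y^2}$. This function is convex with $a(0)=0$, hence superadditive. Note that
\begin{equation}\label{eq:alt}
y^2\geq A(4\pi-A)\iff A\leq a(y)\ \text{ or }\ A\geq4\pi-a(y).
\end{equation}

\emph{Step 1: a simple closed curve $\gamma$ of length $y<\ell$ bounds a disk of area at most $a(y)$.} Let $\rho$ be the distance to a point of $\gamma$. The ball $\{\rho<\ell/2\}$ is a disk containing $\gamma$, so $\gamma$ bounds a disk $D$ inside it. On this ball $\Delta\rho\geq\cot\rho$, and hence ${\rm div}(\tan(\rho/2)\nabla\rho)\geq1$.

Put $k:=\max_\gamma\tan(\rho/2)$, and let $\dot\rho$ be the derivative along $\gamma$. The divergence theorem and Cauchy--Schwarz give
\begin{align*}
|D|&\leq\int_\gamma\tan\frac\rho2\,\sqrt{1-\dot\rho^2}\leq ky-\int_\gamma|\dot\rho|\sqrt{k^2-\tan^2\frac\rho2}\\
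&\leq ky-4\int_0^k\frac{\sqrt{k^2-z^2}}{1+z^2}\,dz=ky-2\pi\big(\sqrt{1+k^2}-1\big)\leq a(y).
\end{align*}

\emph{Step 2: if $D\subset X$ is bounded by a single curve of length $y$, then $y^2\geq|D|(4\pi-|D|)$.} If $D$ is a disk, this is Bol's inequality. Otherwise $D$ has positive genus, so $\ell^2\geq6\pi$. Close $D$ with a round hemisphere of perimeter $y$, obtaining a surface $\hat D$ of area $|D|+y^2/2\pi$.

A non-contractible loop in $\hat D$ can be pushed into $D$ without increasing its length. It is then non-contractible in $X$, since the identity of $D$ extends to a continuous map $X\to\hat D$. So its length is at least $\ell$. Gromov's inequality, applied to smooth approximations of the metric, gives $|D|+y^2/2\pi\geq9\pi/2$. Therefore
$$
y^2\geq9\pi^2-2\pi|D|\geq|D|(4\pi-|D|).
$$

\emph{Step 3.} Let $y:={\rm length}(\partial\Omega)$ and $\alpha:=|\Omega|/2\pi$. Since $P_{d,\ell}\leq1$, we may assume that $y<2\pi\leq2\ell$. Then at most one component of $\partial\Omega$ has length $y_1\geq\ell$. The other components bound disks $D_j$ as in Step 1. Consider the function $\mathbf 1_\Omega+\sum\mathbf 1_{D_j}$ modulo $2$. It jumps only across the long component.

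If there is no long component, this function is constant almost everywhere. Then $\Omega$ or its complement has area at most $\sum|D_j|\leq a(y)$. If there is a long component, the function is the indicator of a region $D$ as in Step 2, and $\big||\Omega|-|D|\big|\leq a(y-y_1)$.

In both cases, \eqref{eq:alt} and superadditivity show that $|\Omega|\leq a(y)$ or $|\Omega|\geq4\pi-a(y)$. That is, $y^2\geq4\pi^2\alpha(2-\alpha)$. The same argument for the complement gives the second term of \eqref{eq:P}. Finally, if $y<\ell$, there is no long component, so $\alpha\notin[1,d-1]$. This gives the third term.
\end{proof}

\section{Applications}

\subsection{Hessian comparison theorem}

Assume the hypotheses of Theorem A and fix $x\in X$. The injectivity radius is at least $\pi$. On $\{0<r<\pi\}$, the Hessian comparison theorem \cite{GW} gives
\begin{equation}\label{eq:Hess}
\nabla^2r=\cot r\,(g-dr\otimes dr)+\Lambda,\qquad\Lambda\geq0,\quad\Lambda(\nabla r,\cdot)=0.
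\end{equation}
Put
$$
w_t:=2\log\Big(1+(e^t-1)\sin^2\frac{\min\{r,\pi\}}2\Big).
$$

\begin{lemma}\label{le:Levi}
The family $\phi+w_t$ is a ray. It is strictly psh in $(z,\tau)$ over every point of $\{0<r<\pi\}$ where $\Lambda(J\nabla r,J\nabla r)>0$.
\end{lemma}

\begin{proof}
Let $0<r<\pi$, and let $V=(v,\sigma)$ be tangent to $X\times\mathbb H$. Write $v=v_1+v_2$, where $v_1$ lies in the span of $\nabla r$ and $J\nabla r$, and $v_2$ is orthogonal to this span. On a K\"ahler manifold,
$$
2\,\ddbar w(V,JV)=\nabla^2w(V,V)+\nabla^2w(JV,JV).
$$
Writing $w_r:=\partial w_t/\partial r$ and using \eqref{eq:Hess}, we obtain
$$
(\omega+\ddbar w)(V,JV)=\mathcal Q(v_1,\sigma)+(1+w_r\cot r)|v_2|^2+\frac{w_r}2\big(\Lambda(v,v)+\Lambda(Jv,Jv)\big).
$$

Here $\mathcal Q$ is the same expression computed on the unit sphere. With $|z|=\tan(r/2)$, it is the Levi form of $2\log(1+|e^{\tau/2}z|^2)$. So $\mathcal Q\geq0$, and its non-zero null vectors have $v_1\neq0$. For $t>0$ we have $w_r>0$ and
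$$
1+w_r\cot r=\frac{e^t+1+(e^t-1)\cos r}{e^t+1-(e^t-1)\cos r}>0.
$$
Thus all three terms are non-negative. When $v_2=0$, the last one equals $\frac12w_r|v_1|^2\Lambda(J\nabla r,J\nabla r)$. This proves both claims on $\{0<r<\pi\}$, and $w$ is smooth at $x$.

If the injectivity radius exceeds $\pi$, then $w$ is $C^{1,1}$ and equals $2t$ on $\{r\geq\pi\}$. So $\phi+w$ is psh everywhere. In general, apply this to the metric $\kappa\omega$ with $\kappa>1$ and let $\kappa\to1$.
\end{proof}

\subsection{Proof of Theorem A}

Lemma \ref{le:point} applies to $w_t$ with $\lambda=2$ and $w_\infty=2\log(1+|\xi|^2)$. Since
$$
\int_{\mathbb C^n}(1+|\xi|^2)^{-2m}=\frac{\pi^n}{(2m-1)\cdots(2m-n)},
$$
we obtain \eqref{eq:A}. On $\mathbb P^n$ the density is the constant $2^{-n}n!\binom{2m-1}n$, so equality holds there.

Now assume that equality holds at $x$. Then $k(t)$ is constant by \eqref{eq:point}.

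\emph{Step 1: $\Lambda(J\nabla r,\cdot)=0$.} Otherwise, since $\Lambda\geq0$, Lemma \ref{le:Levi} gives a point $y$ over which the ray is strictly psh. Add to $w_t$ a small non-negative bump function of $(z,t)$, supported near $(y,1)$ and positive at that point. The result is again a ray satisfying (a)--(c). This change preserves $k(0)$ and strictly increases $k(1)$, contradicting the monotonicity of $k$.

\emph{Step 2: a holomorphic chart.} Along a unit speed geodesic $\gamma$ from $x$, Step 1 shows that $Y:=\sin r\,J\gamma'$ solves $\nabla_{\gamma'}Y=\nabla_Y\nabla r$. So $Y$ is the Jacobi field with $Y(0)=0$ and $Y'(0)=J\gamma'(0)$. Identify $T_xX$ isometrically with $\mathbb C^n$, and consider the diffeomorphism
$$
\Theta:\mathbb C^n\to\{r<\pi\},\qquad\Theta(\xi):=\exp_x\Big(2\arctan|\xi|\,\frac\xi{|\xi|}\Big).
$$
By the formula for $Y$, its restriction to each complex line through $0$ is holomorphic and pulls $\omega$ back to $\omega_{\rm FS}$.

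We now follow Forelli \cite{For}. Fix $\xi,\eta\in\mathbb C^n$. The derivative $\partial_{\bar a}\Theta(z(\xi+a\eta))$ at $a=0$ is a holomorphic section of $T^{1,0}X$ along the curve $z\mapsto\Theta(z\xi)$. It is also $\bar z$ times a smooth section, so its Taylor series at $0$ vanishes. Hence it is zero, and $\Theta$ is holomorphic.

Next write $\Theta^*\omega-\omega_{\rm FS}=\ddbar q$ on $\mathbb C^n$. Then $q$ is harmonic on each complex line through $0$. So $\partial_a\partial_{\bar a}\,q(z(\xi+a\eta))$ at $a=0$ is harmonic in $z$. It is also $|z|^2$ times a smooth function, and hence it vanishes. Thus $\Theta^*\omega=\omega_{\rm FS}$.

\emph{Step 3: compactification.} The map $\Theta$ is $1$-Lipschitz for the distance of $\mathbb P^n$, because the hyperplane at infinity has real codimension two. It therefore extends continuously to $\mathbb P^n$, and the extension is holomorphic by Riemann's theorem. By continuity it is a local isometry, hence a covering of $X$. It is injective on a dense open set, so it has one sheet. \qed

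\subsection{Proof of Theorem B}

Lemma \ref{le:iso} and the Symmetrization Theorem give $B_m\geq b(m,d,\ell)$. Since $P_{d,\ell}\geq\alpha(2-\alpha)$, we have $u\geq2\log(1+e^t)$, and so $b(m,d,\ell)\geq m-\frac12$. The inequality is strict for $d\geq3$, because $u'\to d$ at $+\infty$.

It remains to prove optimality. The function $P_{d,\ell}+\alpha^2$ is convex, and it is affine on $[0,1]$ and on $[d-1,d]$. Extend it affinely, convolve with an even mollifier of small width $\varepsilon$, and subtract $\alpha^2$. We get a smooth profile $P\geq P_{d,\ell}$. It is symmetric about $d/2$, equals $P_{d,\ell}$ near the endpoints, and satisfies $P''\geq-2$. In particular $P'\geq2-2\alpha$, so by symmetry all critical points of $P$ lie in $[1,d-1]$.

The weight $\phi:=u_P(\log|z|^2)$ is smooth and positive on $\mathcal O(d)\to\mathbb P^1$. With $\alpha=u_P'(\log|z|^2)$ and $\theta=\arg z$,
$$
\omega=d\alpha\wedge d\theta,\qquad g=\frac{d\alpha^2}P+P\,d\theta^2,\qquad S=-\frac{P''}2\leq1.
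$$
Along a closed unit speed geodesic $\gamma$, the function $j:=(\alpha\circ\gamma)'$ is, up to sign, the normal component of the Killing field $\partial_\theta$. Hence $j''+Sj=0$.
\begin{itemize}
\item If $j\not\equiv0$, it has at least two zeros per period. Consecutive zeros are at least $\pi$ apart by Sturm's theorem, so $\gamma$ has length at least $2\pi$.
\item If $j\equiv0$, then $\gamma$ is a parallel at a critical point of $P$. Its length is at least $2\pi\sqrt P\geq\ell$.
\end{itemize}
Thus $L_0\geq\ell$.

The sections $z^k\,dz$ are orthogonal, so $1/B_m(0)=2\int e^{t-mu_P}dt$. As $\varepsilon\to0$ we have $u_P\to u$ pointwise. Fatou's lemma gives $\limsup B_m(0)\leq b(m,d,\ell)$. \qed

\subsection{Proof of Theorem C}

Fix $x\in X$ and $0<R<\pi$. In geodesic polar coordinates at $x$, write $\omega=f\,dr\wedge d\theta$. Primes denote $r$-derivatives, so $f''=-Sf$, $f(0)=0$ and $f'(0)=1$. Put
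$$
h:=\coth r-\frac{f'}f,\quad a:=\int_0^rf,\quad D:=a-f\tanh\frac r2,\quad E:=a+1-f\coth r.
$$
Sturm comparison gives $0\leq h\leq\coth r-\cot r$. Direct differentiation gives
\begin{equation}\label{eq:DE}
h'=S+1+h^2-2h\coth r,\qquad D'=hf\tanh\frac r2,\qquad E'=hf\coth r.
\end{equation}
At $r=0$ we have $h=O(r)$, $D=O(r^4)$ and $E=O(r^2)$. Hence $D,E\geq0$.

Let $N:=2m+1\geq3$, $c:=\cosh^2(r/2)$ and $c_R:=\cosh^2(R/2)$. On $(0,R]$ define
$$
Q:=\frac{c^{-N}-c_R^{-N}}{1-c_R^{-N}},\qquad W:=\frac Q{\sinh r},\qquad p_0:=-\frac{Q'}{\sinh r}=\frac{N\,c^{-N-1}}{2(1-c_R^{-N})}.
$$
Then
\begin{equation}\label{eq:sigma}
\frac W{p_0}=\frac Q{-Q'}=\sigma\coth\frac r2,\qquad\sigma:=\frac{1-(c/c_R)^N}N\leq\min\Big\{\frac1N,\ (\pi-r)\tanh\frac\pi2\Big\}.
\end{equation}
The last bound uses $1-y^N\leq N\log(1/y)$ and $(\log c)'=\tanh(r/2)$.

\begin{lemma}\label{le:quad}
We have $Wh^2f/p_0\leq4E$ on $(0,R]$.
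\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, it suffices to prove
\begin{equation}\label{eq:two}
\sigma h\leq\frac13\min\{h,4\}\qquad\text{and}\qquad\min\{h,4\}\,hf\coth\frac r2\leq12E.
\end{equation}
The function $\coth r-\cot r$ is increasing and is less than $1.1$ at $\pi/2$. So $h>3$ implies $r>\pi/2$ and $h\leq1.1+1/(\pi-r)$.

The first inequality in \eqref{eq:two} is clear for $h\leq4$. If $h>4$, then $\pi-r<1/2.9$. Hence $\sigma h\leq(1+1.1/2.9)\tanh(\pi/2)<4/3$.

In the second inequality both sides tend to $0$ at $r=0$, so we compare their derivatives. By \eqref{eq:DE} and $S\leq1$,
$$
(hf)'\leq f(2-h),\qquad(h^2f)'\leq hf\,(4+h^2-3h).
$$
Also $\coth(r/2)=(1+1/\cosh r)\coth r$ is decreasing. Where $h>4$, the left side is therefore decreasing. Where $h\leq4$, its derivative is almost everywhere at most
$$
\Big(1+\frac1{\cosh r}\Big)(4+h^2-3h)\,E'.
$$
The coefficient of $E'$ is at most $2\cdot4$ if $h\leq3$, and at most $\frac32\cdot8$ if $3<h\leq4$.
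\end{proof}

\emph{Step 1: Jensen's inequality.} Let $V:=2\int_r^RW$ and $p:=-(Wf)'/f=p_0+Wh$, both extended by zero for $r>R$. Then $V\geq0$, $V$ is $C^{1,1}$ away from $x$, and $\Delta V=2p-4\pi\delta_x$. Moreover $\int_0^Rpf\,dr=1$ for each $\theta$, so $pc_1$ is a probability measure.

Let $F\in H^0(X,K_X+mL)$ with $F(x)\neq0$, and put $\varphi:=\log|F|^2$. Since $\Delta\varphi\geq2(S-m)$, Green's formula gives
$$
\int\varphi\,pc_1\geq\varphi(x)-\int V(m-S)\,c_1.
$$
By Jensen's inequality, $\log\int_Xe^\varphi c_1\geq\int(\varphi-\log p)\,pc_1$. It follows that
\begin{equation}\label{eq:Jensen}
\log B_m(x)\leq\frac1{2\pi}\int_0^{2\pi}\mathcal F\,d\theta,\qquad\mathcal F:=\int_0^R\big(V(m-S)+p\log p\big)f\,dr.
\end{equation}

\emph{Step 2: $\mathcal F\leq\log p_0(0)$ for every $\theta$.} Write $m-S=\frac{N+1}2-(S+1)$. We have $\int_0^r(S+1)f=a+1-f'=E+hf$. Integration by parts, with all integrals over $(0,R)$, gives
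\begin{align*}
\int V(m-S)f&=\int W\big((N+1)a-2E-2hf\big),\\
\int pf\log p_0&=\log p_0(0)-(N+1)\int Wf\tanh\frac r2.
\end{align*}
Since $p\geq p_0$, we also have
$$
p\log\frac p{p_0}\leq p-p_0+\frac{(p-p_0)^2}{2p_0}=Wh+\frac{W^2h^2}{2p_0}.
$$
Adding these three relations and using Lemma \ref{le:quad}, we get
\begin{equation}\label{eq:F}
\mathcal F-\log p_0(0)\leq\int W\big((N+1)D-hf\big).
\end{equation}

Put $\Gamma:=D/(\cosh r-1)\geq0$. By \eqref{eq:sigma}, $NWD=NQ\tanh(r/2)\,\Gamma\leq-Q'\Gamma$. By \eqref{eq:DE}, $\Gamma'\sinh r=hf-D\coth^2(r/2)$. Since $\Gamma(0)=0$ and $Q(R)=0$,
$$
\int NWD\leq\int Q\Gamma'=\int W\Big(hf-D\coth^2\frac r2\Big)\leq\int W(hf-D).
$$
So the right side of \eqref{eq:F} is non-positive.

By \eqref{eq:Jensen}, we conclude that $B_m(x)\leq p_0(0)=(m+\frac12)/(1-c_R^{-N})$. Letting $R\to\pi$ gives the first inequality in \eqref{eq:C}. The excess over $m+\frac12$ decreases with $m$, and it is less than $0.007$ for $m=1$. \qed

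\subsection{Remaining questions}

We do not know whether a bound on the holomorphic sectional curvature alone suffices in Theorem A. The least value of $L_0$ for which Theorem \ref{th:old} holds lies between $2.69$ and $4.35$, and we have not determined it. Nor have we proved a version of Theorem C for $n\geq2$, where ball quotients suggest the main term $\prod_{j=1}^n(m+j/2)$.

\end{document}
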